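\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{main}{Main Theorem}
\newtheorem*{compl}{Complement}
\numberwithin{equation}{section}

\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Choquet}{\mathscr{C}}

\title{A short proof that post-critical sets of logistic maps\\ realize every Choquet simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cortez and Rivera-Letelier proved that, up to affine homeomorphism, the invariant probability measures on a minimal post-critical Cantor set of a logistic map can form any non-empty metrizable Choquet simplex.
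We give a short proof of this theorem.
We first build a minimal subshift with the prescribed simplex, and then take its largest element as kneading sequence.
In an appendix we show that the same construction can be made to give measures that have zero Lyapunov exponent and are equilibrium states for~$-\ln|f'|$.
\end{abstract}

\section{Introduction}

For a continuous self-map of a non-empty compact metric space~$X$, the set $\cM(X)$ of invariant Borel probability measures is a non-empty metrizable Choquet simplex in the weak$^*$ topology.
Cortez and Rivera-Letelier~\cite{CRL10b} discovered that all such simplices already occur for the \emph{logistic maps}
$$ f_\lambda : [0,1] \to [0,1], \qquad f_\lambda(t) = \lambda t(1-t), \qquad \lambda \in (0,4]. $$
They occur on the \emph{post-critical set} of~$f_\lambda$, the $\omega$-limit set of the critical point $c = \frac12$.
The aim of this note is to give a short proof of their result.
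A map is called \emph{minimal} when all its forward orbits are dense.

\begin{main}
Let~$\Choquet$ be a non-empty metrizable Choquet simplex.
Then for some $\lambda \in (0,4]$ the post-critical set~$Y$ of~$f_\lambda$ is a Cantor set, $f_\lambda$ is minimal on~$Y$, and $\cM(Y)$ is affinely homeomorphic to~$\Choquet$.
\end{main}

The model for this statement is the theorem of Downarowicz~\cite{Dow91}, in which the system is a Toeplitz subshift.
Bruin~\cite{Bru03} found a minimal post-critical Cantor set with more than one invariant measure, and simplices whose extreme points form a compact totally disconnected set were realized in~\cite{CRL10a}.

The proof in~\cite{CRL10b}, the only one we know of, prescribes the kneading map of~$f_\lambda$.
One must then check that this map is admissible, compare~$Y$ with the generalized odometer of~\cite{BKS97}, pass to the Bratteli--Vershik system of~\cite{Bru03}, and multiply out the transition matrices of that system.
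The finite-dimensional case and an injectivity criterion are imported from~\cite{CRL10a}.

These steps can be avoided by choosing the subshift first and the kneading sequence afterwards.
The largest element of a subshift dominates all its shifts, so it is automatically admissible.
If the subshift is minimal, this element also generates it.
We are therefore free to use whichever subshift makes the invariant measures easiest to compute.

The construction also recovers the smooth ergodic properties obtained in~\cite{CRL10b}.
Let $P_\lambda$ be the extension of~$f_\lambda$ to~$\C$, and let~$t_0$ be the Hausdorff dimension of its Julia set.
For an invariant probability measure~$\eta$, denote by~$h(\eta)$ its entropy and by $\chi(\eta) = \int \ln|P_\lambda'|\,d\eta$ its Lyapunov exponent.

\begin{compl}
The parameter in the Main Theorem can be chosen so that an invariant probability measure of~$P_\lambda$ has zero Lyapunov exponent if and only if it is supported on~$Y$.
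All these measures are then equilibrium states of~$f_\lambda$ for $-\ln|f_\lambda'|$, and of~$P_\lambda$ for $-t_0\ln|P_\lambda'|$.
That is, they maximize $h - \chi$ among the invariant measures of~$f_\lambda$, and $h - t_0\chi$ among those of~$P_\lambda$.
\end{compl}

\subsection{Notes and references}
Besides textbook facts, the proof of the Main Theorem uses the Lazar--Lindenstrauss representation of simplices (Theorem~\ref{t:LL}), and the fullness of the logistic family together with the absence of homtervals (Theorem~\ref{t:kneading}).
The original proof rests on these results as well.
We use neither Downarowicz's theorem nor any statement from~\cite{CRL10a,CRL10b}.

What we contribute is the route; its ingredients have a history.
The plan of approximating the Lazar--Lindenstrauss matrices is taken from~\cite{CRL10b}, and so is Lemma~\ref{l:perturbation}, which we reprove; compare also~\cite{Bro60}.
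Computing invariant measures from nested towers, as we do for Theorem~\ref{t:subshift}, is a standard technique~\cite{HPS92,GJ00}.
Selecting the largest element of a subshift is a familiar device in kneading theory and in the theory of $\beta$-expansions.
That minimal post-critical Cantor sets correspond to uniformly recurrent, non-periodic kneading sequences is known, see Alvin~\cite{Alv15}.
Discarding a countable set in order to compare invariant measures is also done in~\cite{CRL10a,CRL10b}.

The variants in~\cite{CRL10b} for tent maps and for general full families are not treated here.

\subsection{Strategy and organization}
The background is collected in~\S\ref{s:preliminaries}.
In~\S\ref{s:reduced} we define a class of subshifts and reduce the Main Theorem to two independent statements.
Theorem~\ref{t:subshift} computes the invariant measures of these subshifts, and Theorem~\ref{t:transfer} transfers the invariant measures of any infinite minimal subshift on two symbols to a post-critical set.
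Both are proved in~\S\ref{s:computing}, which completes the proof of the Main Theorem.
Appendix~\ref{a:exponents} is needed only for the Complement.

\section{Preliminaries}\label{s:preliminaries}

We write $\N_0 = \{0,1,2,\dots\}$, and denote by~$\sigma$ the left shift on $\{0,1\}^{\Z}$ and on $\{0,1\}^{\N_0}$.
A \emph{subshift} is a non-empty compact set $X \subset \{0,1\}^{\Z}$ with $\sigma(X) = X$.
For $x \in \{0,1\}^{\Z}$ put $x^+ = x_0x_1x_2\cdots$.
For a word~$u$, let~$|u|$ be its length and let~$[u]$ be the set of~$x$ such that~$x^+$ begins with~$u$.
A shift-invariant measure is determined by its values on the sets~$[u]$.

\subsection{Linear algebra}
Let $\Delta_d \subset \R^d$ be the simplex of probability vectors.
We use the $\ell^1$ norm on vectors; the operator norm of a matrix is then the largest norm of one of its columns.
A matrix is \emph{stochastic} if its columns are probability vectors, in which case its norm is~$1$.
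For a sequence $A = (A_n)_{n \ge 0}$ of stochastic matrices of sizes $d_n \times d_{n+1}$, consider the inverse limit
$$ L(A) = \Bigl\{ (v_n)_{n \ge 0} \in \prod_{n \ge 0} \Delta_{d_n} \Bigm| v_n = A_n v_{n+1} \text{ for all } n \Bigr\}. $$

\begin{lemm}\label{l:perturbation}
If~$A$ and~$B$ are two such sequences with the same sizes and $\sum_n \|A_n - B_n\| < \infty$, then $L(A)$ and $L(B)$ are affinely homeomorphic.
\end{lemm}
\begin{proof}
For $v \in L(A)$ and $k \ge n$ put $v_{n,k} = B_n \cdots B_{k-1} v_k$, with $v_{n,n} = v_n$.
Then
$$ \|v_{n,k+1} - v_{n,k}\| = \|B_n \cdots B_{k-1}(B_k - A_k)v_{k+1}\| \le \|B_k - A_k\|. $$
So as $k \to \infty$ the vectors $v_{n,k}$ converge, uniformly in~$v$, to a limit $H_n(v)$.
The map $H = (H_n)_{n \ge 0}$ from $L(A)$ to $L(B)$ is continuous and affine, and $\|H_n(v) - v_n\| \le \sum_{k \ge n}\|B_k - A_k\| \to 0$.

Define $H' : L(B) \to L(A)$ in the same way, and let $v' = H'(H(v))$.
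The sequence $\|v'_n - v_n\|$ tends to~$0$.
It is also non-decreasing, because $v, v' \in L(A)$.
Hence $v' = v$, and by symmetry~$H'$ is the inverse of~$H$.
\end{proof}

\subsection{Choquet simplices}
We need only the following description of Choquet simplices.

\begin{theo}[Lazar--Lindenstrauss]\label{t:LL}
Every non-empty metrizable Choquet simplex is affinely homeomorphic to $L(A)$ for a sequence~$A$ of stochastic matrices with $d_0 = 2$ and $d_n \ge 2$ for all~$n$.
\end{theo}

In infinite dimension this is~\cite[Corollary, p.~186]{LL71}, with $d_n = n+2$.
A finite-dimensional Choquet simplex is affinely homeomorphic to some~$\Delta_d$.
If $d \ge 2$, take any stochastic $2 \times d$ matrix followed by identity matrices.
If $d = 1$, take $2 \times 2$ matrices with all entries equal to~$\frac12$.

\subsection{Unimodal maps and kneading sequences}
Put $I_0 = [0,c]$ and $I_1 = [c,1]$.
Given a logistic map~$f$ and a word $u = u_0 \cdots u_{n-1}$, let
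$$ I_u = \{ t \in [0,1] \mid f^k(t) \in I_{u_k} \text{ for } 0 \le k < n \}. $$
By induction on~$n$, this is a compact interval, possibly empty or a point, on which $f, \dots, f^n$ are monotone.

The \emph{unimodal order} $\prec$ on $\{0,1\}^{\N_0}$ compares two sequences at the first place where they differ.
There $0 \prec 1$ if the common prefix contains an even number of~$1$'s, and $1 \prec 0$ otherwise.
It is the order induced by the continuous injective function
$$ s \mapsto \sum_{k \ge 0} 3^{-k}\bigl((s_0 + \cdots + s_k) \bmod 2\bigr), $$
so every non-empty compact set has a largest and a smallest element.

\begin{theo}\label{t:kneading}
Suppose $\nu \in \{0,1\}^{\N_0}$ is not eventually periodic and $\sigma^k(\nu) \preceq \nu$ for all $k \ge 0$.
Then there is a logistic map~$f$ with the following properties.
\begin{enumerate}
\item[1.] Its kneading sequence is~$\nu$: for every $k \ge 0$ we have $f^{k+1}(c) \in I_{\nu_k} \setminus \{c\}$.
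\item[2.] It has no homterval, that is, no non-degenerate interval on which all its iterates are monotone.
\end{enumerate}
\end{theo}

Part~1 is the fullness of the logistic family; see~\cite[\S III.1]{CE80} or~\cite[\S II.4]{dMvS93}.
Part~2 is Guckenheimer's theorem~\cite{Guc79}, see also~\cite[\S II.5]{CE80}: a logistic map all of whose cycles are repelling has no homterval.
It applies because, by Singer's theorem~\cite{Sin78}, a non-repelling cycle would attract~$c$, and~$\nu$ would be eventually periodic.

\section{Reduced statement}\label{s:reduced}

\subsection{A class of subshifts}\label{ss:words}
Let $d_0 = 2$ and $d_n \ge 2$ for all~$n$.
For each $n \ge 0$ let~$M_n$ be a $d_n \times d_{n+1}$ matrix with strictly positive integer entries and pairwise distinct columns.
Define the \emph{words of level~$n$}, denoted $w_{n,1}, \dots, w_{n,d_n}$, by $w_{0,1} = 0$, $w_{0,2} = 1$, and
\begin{equation}\label{e:words}
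w_{n+1,j} = w_{n,1}^{M_n(1,j)}\, w_{n,2}^{M_n(2,j)} \cdots w_{n,d_n}^{M_n(d_n,j)},
\end{equation}
where powers denote repetition.
Note that $|w_{n,i}| \ge 2^n$.
The proportion of $w_{n+1,j}$ taken up by the copies of $w_{n,i}$ is
$$ B_n(i,j) = \frac{M_n(i,j)\,|w_{n,i}|}{|w_{n+1,j}|}, $$
and this defines a sequence $B = (B_n)_{n \ge 0}$ of stochastic matrices.
Let $X_n \subset \{0,1\}^{\Z}$ be the set of bi-infinite concatenations of words of level~$n$, with the origin placed anywhere.
Then $X_{n+1} \subset X_n$.

\begin{theoalph}\label{t:subshift}
The set $X = \bigcap_n X_n$ is an infinite minimal subshift, and $\cM(X)$ is affinely homeomorphic to $L(B)$.
\end{theoalph}

\subsection{Proof of the Main Theorem}\label{ss:main}
The second ingredient applies to all infinite minimal subshifts.

\begin{theoalph}\label{t:transfer}
Let $X \subset \{0,1\}^{\Z}$ be an infinite minimal subshift.
Then there is a logistic map~$f$ whose post-critical set~$Y$ is a Cantor set on which~$f$ is minimal, and a continuous surjection $\pi : X \to Y$ with $\pi \circ \sigma = f \circ \pi$, such that $\pi_* : \cM(X) \to \cM(Y)$ is an affine homeomorphism.
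\end{theoalph}

\begin{proof}[Proof of the Main Theorem, assuming Theorems~\ref{t:subshift} and~\ref{t:transfer}]
Represent~$\Choquet$ as $L(A)$ by Theorem~\ref{t:LL}.
We choose the matrices~$M_n$ inductively.
Suppose the words of level~$n$ are known.
For a column index~$j$ and a large integer~$N$, put
$$ M_n(i,j) = 2\left\lceil \frac{N A_n(i,j)}{|w_{n,i}|} + \sqrt{N} \right\rceil \qquad (1 \le i \le d_n). $$
(The factor~$2$ matters only in the appendix.)
As $N \to \infty$ we have $M_n(i,j)|w_{n,i}|/(2N) \to A_n(i,j)$.
So the $j$-th column of~$B_n$ tends to that of~$A_n$, while $M_n(1,j) \to \infty$.
Treating $j = d_{n+1}, \dots, 1$ in turn, each with its own sufficiently large~$N$, we obtain
\begin{equation}\label{e:choice}
\|A_n - B_n\| \le 2^{-n} \quad\text{and}\quad M_n(1,1) > M_n(1,2) > \cdots > M_n(1,d_{n+1}).
\end{equation}
In particular the columns of~$M_n$ are distinct.
Let~$X$ be the resulting subshift, and let~$f$ and~$Y$ be given by Theorem~\ref{t:transfer}.
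Then Theorem~\ref{t:transfer}, Theorem~\ref{t:subshift} and Lemma~\ref{l:perturbation} give affine homeomorphisms
\[ \cM(Y) \cong \cM(X) \cong L(B) \cong L(A) \cong \Choquet. \qedhere \]
\end{proof}

\section{Computing the invariant measures}\label{s:computing}

\subsection{From the subshift to the post-critical set}\label{ss:transfer}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Choose $\hat x \in X$ so that $\nu = \hat x^+$ is the largest element of $\{x^+ \mid x \in X\}$.
Then $\sigma^k(\nu) \preceq \nu$ for all $k \ge 0$.
Being infinite and minimal, $X$ contains no periodic point, so~$\nu$ is not eventually periodic.
Let~$f$ be given by Theorem~\ref{t:kneading}, and let~$Y$ be its post-critical set.

\partn{1} \emph{The map~$\pi$.}
By minimality, every word~$u$ that occurs in~$X$ occurs in~$\nu$, so~$I_u$ contains a point of the orbit of~$f(c)$.
Thus for $x \in X$ the nested compact intervals $I_{x_0 \cdots x_n}$ are non-empty.
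All iterates of~$f$ are monotone on their intersection, which is therefore a single point~$\pi(x)$.
The lengths of these intervals tend to zero, so~$\pi$ is continuous.
By construction $\pi \circ \sigma = f \circ \pi$ and $\pi(\hat x) = f(c)$.
Since~$X$ is the $\omega$-limit set of~$\hat x$, we get $\pi(X) = Y$, and~$f$ is minimal on~$Y$.

\partn{2} \emph{$Y$ is a Cantor set.}
The set~$Y$ contains the orbit of~$f(c)$, which is infinite because~$\nu$ is not eventually periodic.
By minimality, $Y$ contains no periodic point.
An isolated point of~$Y$ would return to itself, so there is none.
Suppose a connected component~$J$ of~$Y$ were a non-degenerate interval.
An interior point of~$J$ returns to~$J$ at some time $k \ge 1$, so $f^k(J) \subset J$ and~$J$ contains a periodic point, a contradiction.

\partn{3} \emph{Invariant measures.}
As for any factor map between compact systems, $\pi_*$ is continuous, affine and onto.
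(To see that it is onto, lift an invariant measure to any probability measure on~$X$, and take a limit point of the averages of its shifts.)
Let $\mu \in \cM(X)$.
An atom of $\pi_*\mu$ would be periodic by Poincar\'e recurrence, so $\pi_*\mu$ has no atoms and vanishes on the countable set $Z = \bigcup_{k \ge 0} f^{-k}(c)$.
If $\pi(x) \notin Z$, then $x \in [u]$ if and only if $\pi(x) \in I_u$.
Hence $\mu([u]) = \pi_*\mu(I_u)$ for every word~$u$.
So~$\pi_*$ is injective, and by compactness it is a homeomorphism.
\end{proof}

\subsection{Towers}
We return to the setting of~\S\ref{ss:words}.
An \emph{$n$-decomposition} of $x \in X_n$ is a partition of~$\Z$ into intervals, called \emph{$n$-blocks}, each carrying a label in $\{1,\dots,d_n\}$, such that~$x$ reads $w_{n,i}$ on every block labelled~$i$.

\begin{lemm}\label{l:unique}
Every $x \in X_n$ has exactly one $n$-decomposition.
\end{lemm}
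\begin{proof}
This is clear for $n = 0$.
By~\eqref{e:words}, an $(n+1)$-decomposition of~$x$ refines to an $n$-decomposition, which is unique by induction.
The labels of the $n$-blocks are non-decreasing within each $(n+1)$-block, and drop from~$d_n$ to~$1$ between consecutive $(n+1)$-blocks.
This locates the $(n+1)$-blocks.
Counting the $n$-blocks of each label in one of them gives a column of~$M_n$, and hence its label.
\end{proof}

Let $C_{n,i}$ be the set of $x \in X_n$ in which an $n$-block labelled~$i$ starts at position~$0$.
It is compact, being a continuous image of the space of choices for the other labels.
By Lemma~\ref{l:unique}, the \emph{floors}
$$ \sigma^k(C_{n,i}), \qquad 1 \le i \le d_n, \quad 0 \le k < |w_{n,i}|, $$
form a finite partition of~$X_n$.
So~$X_n$ is a subshift and the floors are open and closed in it.

\subsection{Proof of Theorem~\ref{t:subshift}}

\partn{1} \emph{Minimality.}
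As a decreasing intersection of subshifts, $X$ is a subshift.
Let~$u$ be a word that occurs in~$X$, and take~$n$ with $2^n \ge |u|$.
Either~$u$ occurs inside an $(n+1)$-block, or it occurs in the word $w_{n,d_n}w_{n,1}$ read at the junction of two such blocks.
Every word of level $n+2$ contains all the words of level $n+1$ and such a junction, so it contains~$u$.
Thus~$u$ occurs with bounded gaps in every point of~$X$, and~$X$ is minimal.

If some $x \in X$ had period~$p$, then by uniqueness each of its $n$-decompositions would have period~$p$, forcing $p \ge 2^n$ for all~$n$.
So~$X$ is infinite.

\partn{2} \emph{Invariant measures.}
Define a continuous affine map
$$ \Phi_n : \cM(X_n) \to \Delta_{d_n}, \qquad \Phi_n(\mu)_i = |w_{n,i}|\,\mu(C_{n,i}). $$
It has the following three properties.
\begin{enumerate}
\item[(a)]
\emph{$\Phi_n$ is onto.}
Indeed, it sends the invariant measure on the periodic orbit of $\cdots w_{n,i}w_{n,i}\cdots$ to the $i$-th vertex.
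\item[(b)]
\emph{$\Phi_n = B_n\Phi_{n+1}$ on $\cM(X_{n+1})$.}
Indeed, by~\eqref{e:words} we have $\mu(C_{n,i}) = \sum_j M_n(i,j)\mu(C_{n+1,j})$ for $\mu \in \cM(X_{n+1})$.
Multiply by $|w_{n,i}|$.
\item[(c)]
\emph{If $\Phi_n(\mu) = \Phi_n(\mu')$, then $|\mu([u]) - \mu'([u])| \le 2^{-n}|u|$ for every word~$u$.}
Indeed, $\mu$ and~$\mu'$ give the same mass to each floor.
A floor $\sigma^k(C_{n,i})$ with $k \le |w_{n,i}| - |u|$ is contained in~$[u]$ or disjoint from it.
The other floors have total mass at most $|u|\sum_i \mu(C_{n,i}) \le 2^{-n}|u|$.
\end{enumerate}
By~(b), $\Phi = (\Phi_n)_{n \ge 0}$ is a continuous affine map from $\cM(X)$ to $L(B)$, and by~(c) it is injective.
Given $v \in L(B)$, the compact sets $\Phi_n^{-1}(v_n) \subset \cM(X_n)$ are non-empty by~(a) and decreasing by~(b).
A measure in their intersection is supported on~$X$ and is sent to~$v$.
So~$\Phi$ is a continuous affine bijection between compact metrizable spaces, hence an affine homeomorphism.
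This proves Theorem~\ref{t:subshift}, and with it the Main Theorem. \qed

\appendix
\section{Zero Lyapunov exponents}\label{a:exponents}

We now prove the Complement, after one change to the input of the construction.
Let~$R_d$ be the permutation matrix of the cycle $j \mapsto j+1 \pmod d$.
In the sequence given by Theorem~\ref{t:LL}, insert $d_n$ copies of~$R_{d_n}$ before each~$A_n$, and call each inserted string a \emph{round}.
Since $R_d^d$ is the identity, the inverse limit is still affinely homeomorphic to~$\Choquet$.
Renumber the new sequence as $(A_n)_{n \ge 0}$, and let $X$, $\nu$, $f = f_\lambda$, $Y$ and~$\pi$ be obtained from it as in \S\ref{ss:main} and~\S\ref{ss:transfer}.
Put $P = P_\lambda$.

\begin{lemm}\label{l:prefix}
For every~$n$, the kneading sequence~$\nu$ begins with $1w_{n,1}$.
\end{lemm}
\begin{proof}
For words $u, u'$, write $u \prec u'$ if every sequence beginning with~$u$ strictly precedes every sequence beginning with~$u'$.
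Put $m_n = M_n(1,1)$.
As the entries of~$M_0$ are even, each $w_{n,1}$ contains an even number of~$1$'s, so prefixing by it preserves the order.
Thus, if $w_{n,1} \prec w_{n,i}$ for all $i \ge 2$, then
\begin{equation}\label{e:runs}
w_{n,1}^{m_n} \prec w_{n,1}^k w_{n,i} \qquad (0 \le k < m_n,\ i \ge 2).
\end{equation}
By~\eqref{e:words} and~\eqref{e:choice} this gives $w_{n+1,1} \prec w_{n+1,j}$ for all $j \ge 2$.
Since $w_{0,1} \prec w_{0,2}$, induction shows that \eqref{e:runs} holds for all~$n$.

Choose $y \in X$ with~$y^+$ as small as possible.
We claim that $y \in C_{n,1}$ for all~$n$, which is clear for $n = 0$.
Suppose $y \in C_{n,1}$.
The word $w_{n,1}^{m_n}$ occurs in~$X$, so by~\eqref{e:runs} the first~$m_n$ of the $n$-blocks of~$y$ from position~$0$ onwards are all labelled~$1$.
By~\eqref{e:words} and~\eqref{e:choice}, such a run occurs only at the start of an $(n+1)$-block labelled~$1$.
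This proves the claim.

Every word of level~$1$ ends with~$1$, so $y_{-1} = 1$.
Prefixing by~$1$ reverses the order, so $1y^+$ is the largest element of $\{x^+ \mid x \in X\}$.
That is, $\nu = 1y^+$.
\end{proof}

The second part of the next proof is an elementary substitute for the unstable manifolds of~\cite{Led81}.

\begin{lemm}\label{l:zero}
Every ergodic $\eta \in \cM(Y)$ has $\chi(\eta) = 0$.
\end{lemm}
\begin{proof}
We have $c \in Y$, since $f(c) \in Y = f(Y)$ and~$c$ is the only preimage of~$f(c)$.
So~$c$ is a recurrent critical point with infinite orbit, and therefore it lies in the Julia set of~$P$, as does~$Y$.
Invariant measures on the Julia set of a rational map have non-negative exponent~\cite{Prz93}, so $\chi(\eta) \ge 0$.
Suppose $\chi(\eta) > 0$, and write $\eta = \pi_*\mu$ with~$\mu$ ergodic.

\partn{1}
For $x \in X$, let $\{-a_n, \dots, b_n\}$ be the $n$-block containing~$0$, and let~$i_n$ be its label.
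The sequence~$b_n$ is non-decreasing and $\mu(b_n < K) \le 2^{-n}K$ for every integer $K \ge 1$, so $b_n \to \infty$ almost surely.
Moreover,
$$ \mu(i_n = i,\ i_{n+1} = j) = B_n(i,j)\,\mu(i_{n+1} = j). $$
So if $A_n = R_d$, then by~\eqref{e:choice} the event $i_n \not\equiv i_{n+1} + 1 \pmod d$ has measure at most~$2^{-n}$.
By the Borel--Cantelli lemma, almost surely~$i_n$ runs through all the labels in every sufficiently late round.
In particular $i_n = 1$ for infinitely many~$n$.

For $k \ge 0$ put
$$ z_k = \pi(\sigma^{-k}(x)), \qquad r_k = |z_k - c|, \qquad D_k = |(f^k)'(z_k)|. $$
Birkhoff's theorem for~$\sigma^{-1}$ gives $\frac1k \ln D_k \to \chi(\eta)$ almost surely.
Since $D_k = 2\lambda r_k D_{k-1}$, it follows that $\frac1k \ln r_k \to 0$, and so
$$ S = \sum_{k \ge 1} \frac{1}{D_k r_k} < \infty. $$
Finally, since~$\eta$ has no atoms, almost surely~$z_0$ is not in the orbit of~$c$.
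Fix~$x$ with all these properties.

\partn{2}
Take $n \ge 1$ with $i_n = 1$, and let $N = a_n + 2$.
By Lemma~\ref{l:prefix}, the word $x_{-N+1} \cdots x_{b_n} = 1w_{n,1}$ is a prefix of~$\nu$.
So for $0 \le k \le N$ the points~$z_k$ and $z_k' = f^{N-k}(c)$ lie both in~$I_0$ or both in~$I_1$, and~$z_0$ and~$z_0'$ both lie in $I_{x_0 \cdots x_{b_n}}$.
Put $r_k' = |z_k' - c|$ and $e_k = |z_k - z_k'| = |r_k - r_k'|$; note that $e_k > 0$ because $z_0 \ne z_0'$.
Since $f(t) = \frac{\lambda}{4} - \lambda(t - c)^2$, for $1 \le k \le N$ we have $e_{k-1} = \lambda e_k(r_k + r_k')$.
Using $2r_k \le r_k + r_k' + e_k$, we get
$$ \frac{|f'(z_k)|}{e_{k-1}} = \frac{2r_k}{e_k(r_k + r_k')} \le \frac{1}{e_k} + \frac{1}{r_k},
\qquad\text{that is,}\qquad
\frac{1}{D_{k-1}e_{k-1}} \le \frac{1}{D_k e_k} + \frac{1}{D_k r_k}. $$
Summing over~$k$ and using $e_N = r_N$ gives $1/e_0 \le 2S$.
Thus $I_{x_0 \cdots x_{b_n}}$ has length at least $1/(2S)$ for infinitely many~$n$.
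This is impossible, because $b_n \to \infty$ and these intervals shrink to a point.
\end{proof}

The next lemma uses the well-known expansion of the hyperbolic metric off the post-critical set; see~\cite[Chapter~3]{McM94}.
Recall that invariant probability measures of~$P$ are supported on its filled Julia set, which is compact.

\begin{lemm}\label{l:positive}
Every ergodic invariant probability measure~$\eta$ of~$P$ that is not supported on~$Y$ has $\chi(\eta) > 0$.
\end{lemm}
\begin{proof}
The set~$Y$ is forward invariant and contains the critical value, so $P : \C \setminus P^{-1}(Y) \to \C \setminus Y$ is a covering between hyperbolic domains.
The first domain is strictly contained in the second.
Otherwise~$Y$ would contain all the iterated preimages of~$c$ in~$I_0$, which converge to the fixed point~$0$.
By the Schwarz lemma, $\|P'\| > 1$ on $\C \setminus P^{-1}(Y)$, where the norm is taken in the hyperbolic metric of $\C \setminus Y$.

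By ergodicity $\eta(P^{-1}(Y)) = \eta(Y) = 0$.
By Birkhoff's theorem, for almost every~$z$ the sequence $\frac1k \ln\|(P^k)'(z)\|$ has a limit in $(0,\infty]$, while $\frac1k \ln|(P^k)'(z)| \to \chi(\eta)$.
Almost every orbit returns infinitely often to some compact subset of $\C \setminus Y$, where the hyperbolic and Euclidean metrics are comparable.
So the two limits agree.
\end{proof}

\begin{proof}[Proof of the Complement]
By Lemmas~\ref{l:zero} and~\ref{l:positive} and the ergodic decomposition, every invariant probability measure~$\eta$ of~$P$ has $\chi(\eta) \ge 0$, with equality exactly when $\eta \in \cM(Y)$.
For invariant measures of~$f$, Ruelle's inequality~\cite{Rue78} now reads $h(\eta) \le \chi(\eta)$.
So $h = \chi = 0$ on $\cM(Y)$, and these measures maximize $h - \chi$.

An ergodic measure~$\eta$ of~$P$ with positive entropy is supported on the Julia set and has Hausdorff dimension $h(\eta)/\chi(\eta)$, by~\cite{Man88}.
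Hence $h \le t_0\chi$ for all ergodic measures of~$P$, and so for all its invariant measures.
Equality holds on $\cM(Y)$, so these measures also maximize $h - t_0\chi$.
\end{proof}

\end{document}
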